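\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Connectivity in relatively bridge-addable graph classes:\\
the sharp form of the McDiarmid--Weller bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of spanning subgraphs of a host graph $H$ is \emph{bridge-addable in $H$} if it is closed under adding edges of $H$ between distinct components. McDiarmid and Weller proved that if $H$ is an $\alpha$-edge-expander, then a uniform random member of such a class is connected with probability at least $e^{-1/\alpha}$. We determine the asymptotically optimal bound for every $\alpha$. It is $e^{-c(\alpha)}$, where $c(\alpha)=(1+\alpha)^2/(8\alpha^2)$ for $\alpha\geq 1/3$ and $c(\alpha)=1/\alpha-1$ for $\alpha\leq 1/3$. Previously only the case $\alpha=1$ was known: this is the McDiarmid--Steger--Welsh conjecture, proved by Chapuy and Perarnau. We also show that in every $d$-regular host with $n$ vertices and large edge-connectivity, however sparse, the optimal bound is $\exp(-(\frac12+o(1))n/d)$, and that forests attain it.

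The proof extends the local double counting of Chapuy and Perarnau to hosts without symmetry. We localize by revealing the pendant trees at a random set of vertices, and we control the errors by an entropy argument.
\end{abstract}

\section{Introduction, notation, main results}

Throughout, $H$ is a finite connected simple graph, called the \emph{host}, on a set $V$ of $n\geq 2$ vertices. We write $d_v$ for the degree of $v$ in $H$, $\delta$ for the minimum degree, and $\partial X$ for the number of edges of $H$ with exactly one endpoint in $X\subseteq V$. A non-empty family $\cG$ of spanning subgraphs of $H$ is \emph{bridge-addable in $H$} when it has the following property:
\begin{quote}
For every $G\in\cG$ and every edge $e$ of $H$ that joins two components of $G$, the graph $G+e$ belongs to $\cG$.
\end{quote}
This notion is due to McDiarmid and Weller~\cite{MW1,MW2}. Examples are the forests of $H$, its planar subgraphs, and its subgraphs that have a perfect matching. Complete multipartite hosts give classes such as the planar graphs with a prescribed proper colouring. We denote by $\mathbf G$ a uniform random element of $\cG$.

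For $H=K_n$ one recovers the bridge-addable classes of McDiarmid, Steger and Welsh. They proved that $\mathbf G$ is then connected with probability at least $e^{-1}$~\cite{MSW1}, and conjectured the bound $e^{-1/2}+o(1)$~\cite{MSW2}, which is the value for forests~\cite{Renyi}. After partial results in~\cite{BBG,AMR,KP}, the conjecture was proved by Chapuy and Perarnau~\cite{CP}, who went on to describe the classes that are close to extremal~\cite{CP2}.

For $0<\alpha\leq 1$, say that $H$ is an \emph{$\alpha$-edge-expander} if $\partial X\geq\alpha|X|(n-|X|)$ for all $X\subseteq V$. The bound $e^{-1}$ extends to these hosts:

\begin{prop}[\cite{MW1,MW2}]\label{prop:MW}
If $\cG$ is bridge-addable in an $\alpha$-edge-expander, then
\[
\Pr(\mathbf G\text{ is connected})\geq e^{-1/\alpha}.
\]
\end{prop}

McDiarmid and Weller also allow edge-weights, which we do not consider here. They raised the question of how tight their bounds are, and studied for this purpose the forests of balanced complete multipartite graphs. With $r$ parts one has $\alpha=1-1/r$, and the limiting probability is $e^{-1/(2\alpha)}$. As far as we know, the optimal constant has not been determined for any $\alpha<1$.

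These examples and the case $\alpha=1$ suggest the answer $e^{-1/(2\alpha)}$, but this is wrong for every $\alpha<1$. Define
\[
c(\alpha):=\begin{cases}
\dfrac1\alpha-1 & \text{if } 0<\alpha\leq \frac13,\\[3mm]
\dfrac{(1+\alpha)^2}{8\alpha^2}=\dfrac1{2\alpha}+\dfrac{(1-\alpha)^2}{8\alpha^2} & \text{if } \frac13\leq\alpha\leq1.
\end{cases}
\]

\begin{thm}\label{thm:main}
For all $\alpha\in(0,1]$ and $\epsilon>0$ there is $n_0$ such that the following holds for $n\geq n_0$. If $\cG$ is bridge-addable in an $\alpha$-edge-expander on $n$ vertices, then
\[
\Pr(\mathbf G\text{ is connected})\geq(1-\epsilon)e^{-c(\alpha)}.
\]
Moreover, for some such host and class this probability is at most $(1+\epsilon)e^{-c(\alpha)}$.
\end{thm}

The extremal hosts are irregular. For regular hosts the constant $\frac12$ does survive, and neither density nor expansion is needed:

\begin{thm}\label{thm:regular}
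For every $\epsilon>0$ there is $\lambda_0$ such that, if $H$ is $d$-regular and $\lambda_0$-edge-connected and $\cG$ is bridge-addable in $H$, then
\[
\Pr(\mathbf G\text{ is connected})\geq\exp\Big(-\Big(\frac12+\epsilon\Big)\frac nd\Big).
\]
For the class of all spanning forests of $H$, this probability is at most $\exp(-(\frac12-\epsilon)n/d)$.
\end{thm}

Here $n$ may be arbitrarily large compared with $d$. A connected vertex-transitive graph of degree $d$ is $d$-edge-connected~\cite{Mader}, so Theorem~\ref{thm:regular} covers all such graphs of large degree, including hypercubes and tori of high dimension. For $K_{n/2,n/2}$ it gives the optimal constant $e^{-1}$, where Proposition~\ref{prop:MW} gives $e^{-2}$.

Both lower bounds come from a single statement, which also controls the number of components. For $y\in\mathbb R^V$ let
\[
\varphi(y):=\sum_{v\in V}y_v-\sum_{uv\in E(H)}y_uy_v,
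\qquad
\Phi(H):=\max\big\{\varphi(y):\ 0\leq y_v\leq 1/d_v\text{ for all }v\big\}.
\]

\begin{thm}\label{thm:general}
For every $\epsilon>0$ there is $\lambda_0$ such that, if $H$ is $\lambda_0$-edge-connected and $\cG$ is bridge-addable in $H$, then for all $k\geq0$,
\[
\Pr(\mathbf G\text{ has at most $k+1$ components})\geq
(1-\epsilon)\Pr\Big(\mathrm{Poisson}\Big(\Phi(H)+\epsilon\frac n\delta\Big)\leq k\Big).
\]
\end{thm}

Let $\cG^{(k)}$ be the set of members of $\cG$ with exactly $k$ components. Most of our work goes into the next estimate.

\begin{prop}\label{prop:AvsB}
For every $\epsilon>0$ there are $\eta>0$ and $\lambda_0$ such that, if $H$ is $\lambda_0$-edge-connected and $\cG$ is bridge-addable in $H$, then
\begin{align}
k\,|\cG^{(k+1)}|&\leq\Big(\Phi(H)+\epsilon\frac n\delta\Big)|\cG^{(k)}|
&&\text{for }1\leq k\leq\eta n,\label{eq:sharp}\\
k\,|\cG^{(k+1)}|&\leq\frac{5n}\delta\,|\cG^{(k)}|
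&&\text{for all }k\geq1.\label{eq:crude}
\end{align}
\end{prop}

In the other direction, $\Phi(H)$ is the right exponent for every host, up to the addition of a path:

\begin{prop}\label{prop:tight}
For every $\epsilon>0$ there is $\delta_0$ with the following property. If $\delta\geq\delta_0$, then there are a host $H'$, which is the union of $H$ and a path on a subset of $V$, and a class $\cG$ bridge-addable in $H'$, such that
\[
\Pr(\mathbf G\text{ is connected})\leq\exp\Big(-\Phi(H)+\epsilon\frac n\delta\Big).
\]
If $H$ is regular, one can take $H'=H$ and the class of all its spanning forests.
\end{prop}

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:discussion} describes the method informally. Section~\ref{sec:admit} derives the three theorems from Propositions~\ref{prop:AvsB} and~\ref{prop:tight}. Section~\ref{sec:local} cuts the class into boxes and performs the double counting in each box. This leads to an optimization problem, which is solved in Section~\ref{sec:opt}. Section~\ref{sec:finish} bounds the error terms and proves Proposition~\ref{prop:AvsB}. Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}.

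\section{Local double counting in a host graph}\label{sec:discussion}

Our plan is the one devised in~\cite{CP} for $K_n$. The class is cut into boxes, according to a statistic of pendant trees that hardly changes when a small component is attached. In each box, double counting shows that growing a pendant tree by a piece $U$ multiplies its frequency by at least $z(U)$, the relative number of graphs that have $U$ as a component. The frequencies of pendant trees therefore dominate a supermultiplicative weight. A dissymmetry inequality then bounds $\sum_U z(U)$. Three things have to change in a general host.

The first is the statistic. In $K_n$ any component can be attached to any pendant tree, so it is enough to count pendant trees by isomorphism type. In $H$ their position matters, and we work with \emph{labelled} subtrees. We need the event that a given tree can be detached to be almost independent of the event that another given tree is pendant. This fails in general. It becomes true on average once we condition on the pendant trees at a sparse random set of vertices, and these conditionings are our boxes. Removing correlations in this way is known as \emph{pinning}. The idea is due to Montanari~\cite{Mon} and to Raghavendra and Tan~\cite{RT}; see also~\cite{CKPZ}.

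The second is the optimization. In~\cite{CP} there is one partition function $y$ of rooted trees, and $y-y^2/2\leq\frac12$ whatever its value. We have a partition function $y_v$ for each vertex, and $\varphi$ is not concave. The constraints $y_v\leq1/d_v$ now determine the answer. They express that a vertex is the root of at most one pendant tree.

The third is the number of components. It can be of order $n/\delta$, and removing components from the host may destroy its connectivity. We therefore compare $\cG^{(k+1)}$ with $\cG^{(k)}$ directly, rather than reducing to $k=1$. Large components with a small boundary need a separate argument.

\section{Proof of the theorems admitting Propositions~\ref{prop:AvsB} and~\ref{prop:tight}}\label{sec:admit}

For $S\subseteq V$, let $y^S$ be the vector equal to $1/d_v$ at each $v\in S$ and to $0$ elsewhere. Since $\varphi$ is affine in each variable, $\Phi(H)=\max_S\varphi(y^S)$.

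\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $Z+1$ be the number of components of $\mathbf G$, and let $\mu=\Phi(H)+\epsilon n/\delta$. For $k>\eta n$, inequality~\eqref{eq:crude} gives $\Pr(Z=k)\leq\frac5{\eta\delta}\Pr(Z=k-1)$. Summing over these $k$, we get $\Pr(Z>\eta n)\leq 5/(\eta\delta)$. As $\delta\geq\lambda_0$, this is at most $\epsilon$ for large $\lambda_0$.

By~\eqref{eq:sharp}, the sequence $\Pr(Z=k)\,k!/\mu^k$ is non-increasing for $0\leq k\leq\eta n$. The law of $Z$ conditioned on $Z\leq\eta n$ thus has a non-increasing density with respect to $\mathrm{Poisson}(\mu)$, and is stochastically dominated by it. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
On $[0,1/d]^V$, the derivative of $\varphi$ in $y_v$ is $1-\sum_{u\sim v}y_u\geq0$. Hence $\Phi(H)=\varphi(y^V)=n/(2d)$. Apply Theorem~\ref{thm:general} with $k=0$ and a smaller $\epsilon$. The factor $1-\epsilon$ is absorbed in the exponent because $n/d\geq1$. The assertion on forests is contained in Proposition~\ref{prop:tight}.
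\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\leq y_v\leq1/d_v$, and put $t=\sum_vy_v$ and $g=n/\delta-1$. A vertex $v$ has at most $n-\delta$ non-neighbours, itself included, so $\sum_{u\sim v}y_u\geq(t-g)_+$. Therefore
\[
\varphi(y)\leq t-\tfrac12\,t\,(t-g)_+ .
\]
The maximum of the right-hand side is $(2+g)^2/8$ if $g\leq2$, and $g$ if $g\geq2$. In other words, $\Phi(H)\leq c(\delta/n)$. An $\alpha$-edge-expander has edge-connectivity and minimum degree at least $\alpha(n-1)$. Since $c$ is continuous and decreasing, Theorem~\ref{thm:general} gives the lower bound.

For the second assertion, note that adding edges preserves expansion. By Proposition~\ref{prop:tight} it is enough to find $\alpha$-edge-expanders with $\Phi(H)\geq c(\alpha)-o(1)$. For $\alpha=1$ take $K_n$. Otherwise fix $\alpha'\in(\alpha,1)$, and let
\[
s=\max\Big(1-\alpha',\frac{1+\alpha'}2\Big),\qquad q=\frac{1-\alpha'}s\leq 1 .
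\]
Choose a set $S$ of $\lfloor sn\rfloor$ vertices, and obtain $H$ from $K_n$ by deleting each edge inside $S$ independently with probability $q$. By Hoeffding's inequality and a union bound, with high probability all vertices of $S$ have degree $(\alpha'+o(1))n$ and, uniformly in $X$,
\[
\partial X\geq|X|(n-|X|)-q\,|S\cap X|\,|S\setminus X|-o(n^2)\geq\alpha'|X|(n-|X|)-o(n^2).
\]
The last step uses $|S\cap X||S\setminus X|/|S|\leq|X|(n-|X|)/n$, which holds because $ab/(a+b)$ increases in $a$ and $b$. This gives $\alpha$-expansion when $(\alpha'-\alpha)n/2\leq|X|\leq n/2$. For smaller $X$ we have $\partial X\geq|X|(\delta-|X|)\geq\alpha|X|n$. So $H$ is an $\alpha$-edge-expander for large $n$, and
\[
\Phi(H)\geq\varphi(y^S)=\frac s{\alpha'}-\frac{(1-q)s^2}{2\alpha'^2}+o(1)=c(\alpha')+o(1).
\]
We conclude by taking $\alpha'$ close to $\alpha$.
\end{proof}

\section{Local parameters and double counting}\label{sec:local}

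We turn to Proposition~\ref{prop:AvsB}. The reduction of Balister, Bollob\'as and Gerke~\cite{BBG} works in any host.

\begin{lemma}
It suffices to prove Proposition~\ref{prop:AvsB} for classes of forests.
\end{lemma}
\begin{proof}
Group the members of $\cG$ according to the graph $L$ that remains when all their bridges are deleted. For each $L$, fix a spanning tree in each of its components, and in every graph of the group replace $L$ by these trees. This map is injective on the group, preserves the vertex sets of the components, and commutes with the addition of an edge between components. Its image is thus a class of forests that is bridge-addable in $H$. Now sum~\eqref{eq:sharp} and~\eqref{eq:crude} over the groups.
\end{proof}

\noindent{\bf Assumption:} {\it Until the end of Section~\ref{sec:finish}, all members of $\cG$ are forests.}
\medskip

Fix $k\geq1$, and write $\cA=\cG^{(k)}$ and $\cB=\cG^{(k+1)}$. We may assume $\cA\neq\emptyset$, since otherwise $\cB=\emptyset$. Let $\cro(F)$ be the number of edges of $H$ that join distinct components of a forest $F$. The injection $(F,e)\mapsto(F+e,e)$ gives
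\begin{equation}\label{eq:cross}
\sum_{F\in\cB}\cro(F)\leq n|\cA|.
\end{equation}
Since $H$ is simple, we also have
\begin{equation}\label{eq:iso}
\partial X\geq\delta|X|/2\qquad\text{whenever }|X|\leq\delta/2.
\end{equation}

The \emph{sides} of an edge $e$ in a component $D$ of a forest are the two components of $D-e$. We root every component at a centroid. The \emph{lower} side of an edge, which is the one without the root, then has at most $|D|/2$ vertices. In expressions such as $|T|$, $v\in T$ and $\partial T$, a tree stands for its vertex set.

\subsection{Pendant trees, moves and boxes}

Fix an integer $K\geq16$, put $M=2^KK$, and assume $\delta\geq2K$. Let $\cT$ be the set of subtrees of $H$ that have at most $M$ vertices, all of them of degree at most $K\delta$ in $H$. Let $\cU=\{U\in\cT:|U|\leq K\}$. These are labelled subgraphs of $H$, not isomorphism types.

A component of a forest is \emph{small} if it belongs to $\cU$. Our main task is to bound
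\[
N:=\big|\{(F,U):\ F\in\cB,\ U\text{ is a small component of }F\}\big|.
\]
By~\eqref{eq:iso}, a forest $F$ has at most $4\cro(F)/\delta$ small components. So~\eqref{eq:cross} gives
\begin{equation}\label{eq:Ncrude}
N\leq4n|\cA|/\delta.
\end{equation}

For a forest $G$, a vertex $r$ and $T\in\cT$, put $\xi_r(G)=T$ if the component of $r$ has more than $2M$ vertices and $T$ is the side containing $r$ of some edge at $r$. This side must be the lower one. Hence $T$ is the tree of descendants of $r$, and is unique. If there is no such $T$, put $\xi_r(G)=\emptyset$. If $v\in\xi_r(G)$, then $r$ is an ancestor of $v$ at distance less than $M$, so
\begin{equation}\label{eq:anc}
\big|\{r:\ v\in\xi_r(G)\}\big|\leq M\qquad\text{for every }v.
\end{equation}

A \emph{move} is a triple $(F,u,v)$, where $F\in\cB$, the vertex $u$ lies in a small component of $F$, and $uv\in E(H)$. It is \emph{proper} if the component of $v$ in $F$ has more than $2M$ vertices. Its \emph{result} is then $F+uv\in\cA$.

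\begin{lemma}\label{lem:move}
Let $(F,u,v)$ be a proper move with result $G$, and let $U$ be the component of $u$ in $F$.
\begin{itemize}
\item[(i)] We have $\xi_u(G)=U$, and $v$ is the parent of $u$ in $G$.
\item[(ii)] We have $\xi_r(G)=\xi_r(F)$ for all but at most $2M$ vertices $r$.
\item[(iii)] If $\xi_r(F)=T$ contains $v$ and $|T|+|U|\leq M$, then $\xi_r(G)=T+vu+U$.
\item[(iv)] If $\xi_r(G)=T\in\cT$ is disjoint from $U$, then $\xi_r(F)=T$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate. Let $r\notin U$. Its component has more than $2M$ vertices in $F$ if and only if it does in $G$. The side of $uv$ containing $v$ is too large to be in $\cT$. For any other edge at $r$, the side containing $r$ is the same in $F$ and $G$, unless it contains $v$, in which case it gains $vu$ and $U$. This proves (iii) and (iv). As $\cT$ is closed under taking subtrees, it also shows that $\xi_r(G)=\xi_r(F)$ unless $r\in U$ or $v\in\xi_r(F)$. Now (ii) follows from~\eqref{eq:anc}.
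\end{proof}

By (i), given $G\in\cA$ and $u\in V$, at most one proper move $(F,u,v)$ has result $G$. Put $\zeta_u(G)=\xi_u(G)$ if there is one, and $\zeta_u(G)=\emptyset$ otherwise. Thus $\zeta_u$ records the small tree that can be detached at $u$ without leaving the class.

Given $Q\subseteq V$, the \emph{box} of a forest $G$ is the vector $\xi_Q(G)=(\xi_r(G))_{r\in Q}$. Let $\cA_\beta$ and $\cB_\beta$ be the sets of members of $\cA$ and $\cB$ whose box is $\beta$. When $\cA_\beta\neq\emptyset$, let $\Pr_\beta$ be the uniform measure on it, and define, for $r\in T\in\cT$ and $U\in\cU$,
\[
a_\beta(r,T):={\Pr}_\beta(\xi_r=T),\qquad
z_\beta(U):=\min_{u\in U}\frac{{\Pr}_\beta(\zeta_u=U)}{d_u}.
\]
When $\cA_\beta=\emptyset$, both are set to zero. The pair $(a,z)=(a_\beta,z_\beta)$ satisfies
\begin{equation}\label{eq:adm}
\sum_{T\ni r}a(r,T)\leq1\quad(r\in V),\qquad\qquad
d_u\,z(U)\leq a(u,U)\quad(u\in U\in\cU).
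\end{equation}

\subsection{The double counting lemma}

An \emph{extension} is a tuple $\sigma=(r,T,v,u,U)$, where $T\in\cT$ and $U\in\cU$ are disjoint, $|T|+|U|\leq M$, $r,v\in T$, $u\in U$ and $uv\in E(H)$. We write $T^\sigma=T+vu+U\in\cT$. We would like to have $a(r,T^\sigma)\geq z(U)a(r,T)$ for all $\sigma$, and we measure the failure of these inequalities by the \emph{defect}
\[
\Delta(a,z):=\sum_\sigma\big(z(U)\,a(r,T)-a(r,T^\sigma)\big)_+ .
\]
Below, $I(\zeta_u;\xi_r\mid\xi_Q)$ is the conditional mutual information, with natural logarithms, for a fixed set $Q$ and a uniform element of $\cA$.

\begin{lemma}[Double counting in boxes]\label{lem:count}
Let $Q$ be a random subset of $V$ that contains each vertex with probability at most $p$. With $\E$ denoting expectation over $Q$,
\begin{align}
N&\leq\E\sum_\beta|\cA_\beta|\sum_{U\in\cU}z_\beta(U)
+\Big(\frac{4K^2}\delta+\frac{6Mk}n+2Mp\Big)\frac n\delta|\cA|,\label{eq:count1}\\
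\E\sum_\beta\frac{|\cA_\beta|}{|\cA|}\Delta(a_\beta,z_\beta)
&\leq4M^2pn+\frac{2M}{\sqrt\delta}\sum_{u\in V}
\Big(\E\sum_{r\in V}I(\zeta_u;\xi_r\mid\xi_Q)\Big)^{1/2}.\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move}(ii), a given proper move changes the box with probability at most $2Mp$.

\emph{Proof of~\eqref{eq:count1}.} Call a move \emph{bad} if it is improper or changes the box. At most $K^2N$ moves $(F,u,v)$ have $u$ and $v$ in the same component. Any other improper move is determined by the forest $F+uv\in\cA$ and an oriented edge in a component of it with at most $3M$ vertices. There are at most $6Mk|\cA|$ of these. There are at most $n|\cA|$ proper moves. Using~\eqref{eq:Ncrude}, the expected number of bad moves is at most
\[
\Big(\frac{4K^2}\delta+\frac{6Mk}n+2Mp\Big)n|\cA|.
\]

Let $\cB_\beta^U$ be the set of forests in $\cB_\beta$ that have $U$ as a component. Choose $u\in U$ attaining the minimum in $z_\beta(U)$, or any $u\in U$ if $\cA_\beta=\emptyset$. There are $d_u|\cB^U_\beta|$ moves $(F,u,v)$ with $F\in\cB_\beta^U$. Those that are not bad have distinct results, which lie in $\cA_\beta$ and satisfy $\zeta_u=U$. So at most $d_u|\cA_\beta|z_\beta(U)$ of them are not bad. Divide by $d_u\geq\delta$, sum over $\beta$ and $U$, and take expectations.

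\emph{Proof of~\eqref{eq:count2}.} Fix an extension $\sigma=(r,T,v,u,U)$. Let $G\in\cA$ satisfy $\zeta_u(G)=U$ and $\xi_r(G)=T$. Then $G$ is the result of a proper move $(F,u,v_0)$, and $\xi_r(F)=T$ by Lemma~\ref{lem:move}(iv). Hence $(F,u,v)$ is also proper. By Lemma~\ref{lem:move}(iii), its result $G'\in\cA$ satisfies $\xi_r(G')=T^\sigma$. Since $G$ is determined by $G'$ and $v_0$, the map $G\mapsto G'$ is at most $d_u$-to-one.

Let $b_\beta(\sigma)$ be the number of such $G\in\cA_\beta$ with $G'\notin\cA_\beta$. For $\cA_\beta\neq\emptyset$, abbreviate
\[
x={\Pr}_\beta(\zeta_u=U)\,{\Pr}_\beta(\xi_r=T),\qquad x'={\Pr}_\beta(\zeta_u=U,\ \xi_r=T).
\]
We have just shown that $x'\leq d_u\,a_\beta(r,T^\sigma)+b_\beta(\sigma)/|\cA_\beta|$. Also $z_\beta(U)a_\beta(r,T)\leq x/d_u$. Therefore
\begin{equation}\label{eq:split}
\Delta(a_\beta,z_\beta)\leq\sum_\sigma\frac{b_\beta(\sigma)}{d_u|\cA_\beta|}+\sum_\sigma\frac{(x-x')_+}{d_u}.
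\end{equation}

Consider the first sum. A pair $(G,\sigma)$ as above is determined by $G$, the vertex $u$, a neighbour $v$ of $u$, and a vertex $r$ with $v\in\xi_r(G)$. If each pair has weight $1/d_u$, their total weight is at most $Mn|\cA|$ by~\eqref{eq:anc}. For each pair, $G$ and $G'$ have different boxes with probability at most $4Mp$. The first sum thus contributes at most $4M^2pn$ to~\eqref{eq:count2}.

For the second sum, fix $u$, and let $m(T)\leq M$ be the number of neighbours of $u$ in $T$. By~\eqref{eq:anc},
\[
\sum_{r,T,U}m(T)^2x\leq M\sum_{v\sim u}\sum_r{\Pr}_\beta(v\in\xi_r)\leq M^2d_u .
\]
For probability vectors $\pi,\pi'$, the inequality $\log t\leq t-1$ gives $\sum_i(\sqrt{\pi_i}-\sqrt{\pi'_i})^2\leq\sum_i\pi'_i\log(\pi'_i/\pi_i)$. Hence, for each $r$,
\[
\sum_{T,U}\big(\sqrt x-\sqrt{x'}\big)^2\leq I_\beta(\zeta_u;\xi_r),
\]
where $I_\beta$ is the mutual information under $\Pr_\beta$. Now $(x-x')_+\leq2\sqrt x\,|\sqrt x-\sqrt{x'}|$. By the Cauchy--Schwarz inequality, the extensions with this $u$ contribute at most
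\[
\frac1{d_u}\sum_{r,T,U}m(T)(x-x')_+\leq\frac{2M}{\sqrt{d_u}}\Big(\sum_rI_\beta(\zeta_u;\xi_r)\Big)^{1/2}
\]
to the second sum in~\eqref{eq:split}. Average over $\beta$ and $Q$, using the concavity of the square root, and sum over $u$.
\end{proof}

\section{Tree weights and optimization}\label{sec:opt}

The class $\cG$ plays no role in this section. We prove the following bound.

\begin{prop}\label{prop:opt}
If $a$ and $z$ are non-negative and satisfy~\eqref{eq:adm}, then
\[
\sum_{U\in\cU}z(U)\leq\Phi(H)+\Big(\frac1K+\frac{M^2}\delta\Big)\frac n\delta+\frac{M(MK)^M}\delta\,\Delta(a,z).
\]
\end{prop}

\subsection{Supermultiplicative weights}

We use a labelled version of the maximum weight of~\cite{CP}. For $T\in\cT$, let $\omega(T)$ be the maximum of $\prod_Uz(U)$, where $U$ runs over the components of $T-J$, among all $J\subseteq E(T)$ for which these components have at most $K$ vertices. Then $\omega(U)\geq z(U)$ for $U\in\cU$. If $T\in\cT$ has an edge with sides $T_1$ and $T_2$, then
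\begin{equation}\label{eq:super}
\omega(T)\geq\omega(T_1)\,\omega(T_2).
\end{equation}

\begin{lemma}\label{lem:induct}
We have $\displaystyle\sum_{T\in\cT}\sum_{r\in T}\big(d_r\,\omega(T)-a(r,T)\big)_+\leq(MK)^M\Delta(a,z)$.
\end{lemma}
\begin{proof}
Let $f(r,T)$ be the summand, and let $f_j$ be the part of the sum with $|T|\leq j$, so that $f_0=0$. Take $r\in T'\in\cT$ and a set $J$ attaining $\omega(T')$. If $J=\emptyset$, then $f(r,T')=0$ by~\eqref{eq:adm}. Otherwise some component $U$ of $T'-J$ avoids $r$ and meets exactly one edge of $J$. Then $T'=T^\sigma$ for an extension $\sigma=(r,T,v,u,U)$, and $\omega(T')\leq z(U)\omega(T)$. It follows that
\[
f(r,T')\leq z(U)f(r,T)+\big(z(U)a(r,T)-a(r,T^\sigma)\big)_+ .
\]
Distinct pairs $(r,T')$ give distinct extensions. Given $(r,T)$, there are at most $M$ choices of $v$ and then at most $K\delta$ choices of $u$. Moreover $\sum_{U\ni u}z(U)\leq1/\delta$ by~\eqref{eq:adm}. Summing, we obtain $f_j\leq MKf_{j-1}+\Delta(a,z)$, and so $f_M\leq(MK)^M\Delta(a,z)$.
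\end{proof}

\subsection{Dissymmetry with one variable per vertex}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $\widetilde\omega(T)$ be the minimum of $\omega(T)$ and of the numbers $a(r,T)/d_r$, $r\in T$. By Lemma~\ref{lem:induct},
\begin{equation}\label{eq:tilde}
\sum_{T\in\cT}\big(\omega(T)-\widetilde\omega(T)\big)\leq(MK)^M\Delta(a,z)/\delta.
\end{equation}
Define the truncated partition functions
\[
y_r^{(m)}:=\sum_{T\ni r,\ |T|\leq m}\widetilde\omega(T).
\]
They are non-decreasing in $m$, and at most $1/d_r$ by~\eqref{eq:adm}. Hence one of the $K$ values $m=K,2K,4K,\dots,2^{K-1}K$ satisfies $\sum_r(y_r^{(2m)}-y_r^{(m)})\leq n/(K\delta)$. Fix this $m$, note that $2m\leq M$, and put $y=y^{(m)}$.

A tree has one more vertex than it has edges, so
\begin{equation}\label{eq:dis}
\sum_{U\in\cU}z(U)\leq\sum_{|T|\leq2m}\omega(T)
=\sum_{|T|\leq2m}|T|\,\omega(T)-\sum_{|T|\leq2m}|E(T)|\,\omega(T).
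\end{equation}
By~\eqref{eq:tilde} and the choice of $m$, the first sum on the right is at most
\[
\sum_ry_r+\frac n{K\delta}+\frac{M(MK)^M}\delta\Delta(a,z).
\]
The second sum counts trees with a marked edge. By~\eqref{eq:super}, it is at least
\[
\sum_{uv\in E(H)}\ \sum_{\substack{T_1\ni u,\ T_2\ni v\text{ disjoint}\\ |T_1|,|T_2|\leq m}}\widetilde\omega(T_1)\,\widetilde\omega(T_2).
\]
Without the disjointness condition this would equal $\sum_{uv\in E(H)}y_uy_v$. An intersecting pair $(T_1,T_2)$ occurs for at most $M^2$ edges $uv$, and these pairs have total weight at most $\sum_wy_w^2\leq n/\delta^2$. So the second sum in~\eqref{eq:dis} is at least $\sum_{uv\in E(H)}y_uy_v-M^2n/\delta^2$. Since $\varphi(y)\leq\Phi(H)$, the proposition follows.
\end{proof}

\section{Completing the proof}\label{sec:finish}

It remains to choose the boxes so that the defect is small, and to count the components that are not small.

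\subsection{Choice of the boxes}

Let $p\in(0,1)$. Choose $t$ uniformly in $[0,p]$, and then put each vertex in $Q$ independently with probability $t$. The next lemma is a form of the pinning argument of~\cite{Mon,RT}.

\begin{lemma}[Pinning]\label{lem:pin}
For every $u\in V$, we have $\displaystyle\E\sum_{r\in V}I(\zeta_u;\xi_r\mid\xi_Q)\leq\frac{2K\log(K\delta)}p$.
\end{lemma}
\begin{proof}
Write $\Ent$ for entropy and $\E_t$ for expectation over $Q$ given $t$. The function $h(t)=\E_t\Ent(\zeta_u\mid\xi_Q)$ is a polynomial, and
\[
-h'(t)=\sum_r\E_t\Big[\Ent(\zeta_u\mid\xi_{Q\setminus\{r\}})-\Ent(\zeta_u\mid\xi_{Q\cup\{r\}})\Big]
\geq\sum_r\E_t\,I(\zeta_u;\xi_r\mid\xi_Q).
\]
Indeed, the bracket equals $I(\zeta_u;\xi_r\mid\xi_Q)$ when $r\notin Q$. When $r\in Q$, the bracket is non-negative and this information is zero. Averaging over $t\in[0,p]$ bounds the quantity in the lemma by $h(0)/p=\Ent(\zeta_u)/p$.

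A tree of $\cU$ with $j$ vertices that contains $u$ is traced by a walk of length $2j-2$ from $u$, through vertices of degree at most $K\delta$. So $\zeta_u$ takes at most $1+\sum_{j=1}^K(K\delta)^{2j-2}\leq(K\delta)^{2K}$ values, and $\Ent(\zeta_u)\leq2K\log(K\delta)$.
\end{proof}

\subsection{The other components}

Let $\ell(F)$ be the number of components of $F$ that are not small. The following lemma is the only place where we need large edge-connectivity rather than large minimum degree.

\begin{lemma}\label{lem:large}
If $H$ is $\lambda$-edge-connected, then
\[
\sum_{F\in\cB}\big(\ell(F)-1\big)\leq\Big(\frac8K+\frac{96K}\lambda\Big)\frac n\delta|\cA|.
\]
\end{lemma}
\begin{proof}
Call a set $X$ \emph{big} if $|X|\geq\delta/4$, and \emph{thin} if $\partial X<K\delta/2$. Consider a thin component that is not big. By~\eqref{eq:iso} it has fewer than $K$ vertices, and each of them has degree less than $K\delta/2+\delta/4$. It is therefore small. So every component counted by $\ell(F)$ is either not thin, or both big and thin.

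By~\eqref{eq:cross}, the forests of $\cB$ have in total at most $4n|\cA|/(K\delta)$ components that are not thin. Again by~\eqref{eq:cross}, at most $|\cA|/K$ of these forests satisfy $\cro(F)>Kn$, and they have in total at most $4n|\cA|/(K\delta)$ big components. If $F$ has only one big component, the term $-1$ accounts for it. It remains to bound the number $N'$ of pairs $(F,C)$ such that $\cro(F)\leq Kn$, $C$ is a big thin component of $F\in\cB$, and $F$ has another big component.

For such a pair, let $C^+$ be the union of $C$ and of all components $U$ that are not big and send more than $\partial U/2$ edges of $H$ to $C$. For a fixed $F$, the sets $C^+$ are disjoint proper subsets of $V$, and they are unions of components. At least $\lambda$ edges $e$ leave each of them. In this way we obtain at least $\lambda N'/2$ distinct pairs $(G,e)$ with $G=F+e\in\cA$ and $\cro(G)\leq Kn$. We will show that each $G$ occurs in at most $48Kn/\delta$ of them. This gives $N'\leq96Kn|\cA|/(\lambda\delta)$, as required.

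Let $D$ be the component of $G$ containing $e$. We claim that $e$ is of one of two types:
\begin{itemize}
\item[(a)] its lower side $X$ sends at least $\delta|X|/4$ edges of $H$ to $V\setminus D$;
\item[(b)] both its sides are big, and at least one is thin.
\end{itemize}
If $e$ joins $C$ to a big component, it is of type (b). Otherwise one side of $e$ is a component $U$ of $F$ that is not big, and either $U\not\subseteq C^+$ and the other side is $C$, or $U\subseteq C^+$ and the other side is not $C$. In both cases $U$ sends at least $\partial U/2\geq\delta|U|/4$ edges to $V\setminus D$. If $U$ is the lower side, we have (a). If it is not, then $|D|\leq2|U|<\delta/2$. Every vertex of $D$ then has at least $\delta/2$ neighbours outside $D$, and (a) holds again.

\emph{Edges of type (a).} Any two lower sides are nested or disjoint. The maximal ones among those of type (a) are thus disjoint, and have at most $(4/\delta)\cdot2\cro(G)\leq8Kn/\delta$ vertices in total. An edge of type (a) is determined by its lower endpoint, which is one of these vertices.

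\emph{Edges of type (b).} In each component of $G$, the edges with two big sides form a subtree, if there are any. Each leaf of this subtree lies in a big side of its edge, and these sides are disjoint. So the subtrees have at most $4n/\delta$ leaves in total. They therefore split into at most $8n/\delta$ paths whose inner vertices have degree two in the subtree.

Orient one of these paths. The sides behind its successive edges form a strictly increasing chain $X_1\subset\dots\subset X_j$. Let $w=|X_j\setminus X_1|$. This counts the vertices whose nearest vertex in the subtree is an inner vertex of the path, so the values $w$ of the different paths sum to at most $n$. If $X_i\subset X_{i'}$ are both thin, then $\partial(X_{i'}\setminus X_i)<K\delta$. By~\eqref{eq:iso}, their sizes differ by less than $2K$ or by more than $\delta/2$. Hence the chain has at most $2K(1+2w/\delta)$ thin members. Summing over the paths and both orientations, we find at most
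\[
4K\Big(\frac{8n}\delta+\frac{2n}\delta\Big)=\frac{40Kn}\delta
\]
edges of type (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:AvsB}}

Given $\epsilon$, choose $K\geq16$ with $9/K\leq\epsilon/3$, and put $\eta=\epsilon/(18M)$. Take $Q$ as in Lemma~\ref{lem:pin}, with $p=\delta^{-1/3}$. In what follows, $o(1)$ denotes a quantity that depends only on $K$ and $\delta$, and tends to zero as $\delta\to\infty$.

By~\eqref{eq:count2} and Lemma~\ref{lem:pin},
\[
\E\sum_\beta\frac{|\cA_\beta|}{|\cA|}\Delta(a_\beta,z_\beta)
\leq\Big(4M^2+2M\sqrt{2K\log(K\delta)}\Big)\delta^{-1/3}\,n=o(1)\,n.
\]
Apply Proposition~\ref{prop:opt} in each box, and insert the result in~\eqref{eq:count1}. This yields
\[
\frac N{|\cA|}\leq\Phi(H)+\Big(\frac1K+\frac{6Mk}n+o(1)\Big)\frac n\delta .
\]
Every forest of $\cB$ has $k+1$ components, so
\begin{equation}\label{eq:total}
k|\cB|=N+\sum_{F\in\cB}\big(\ell(F)-1\big).
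\end{equation}
With Lemma~\ref{lem:large} we obtain
\[
\frac{k|\cB|}{|\cA|}\leq\Phi(H)+\Big(\frac9K+\frac{6Mk}n+\frac{96K}{\lambda_0}+o(1)\Big)\frac n\delta .
\]
Since $\delta\geq\lambda_0$, this proves~\eqref{eq:sharp} for $k\leq\eta n$ once $\lambda_0$ is large. Finally, \eqref{eq:total}, \eqref{eq:Ncrude} and Lemma~\ref{lem:large} give~\eqref{eq:crude} for all $k$, provided that $\lambda_0\geq192K$. \qed

\section{Extremal classes}\label{sec:tight}

The extremal classes consist of all forests that contain a fixed tree. For them, the dissymmetry argument can be run in the opposite direction.

\subsection{Forests containing a fixed tree}

Let $P$ be a subtree of $H$, let $S$ be the set of vertices outside $P$, and let $\cF$ be the class of spanning forests of $H$ that contain $P$. It is bridge-addable in $H$. Let $\mathbf T$ be a uniform element of $\cF^{(1)}$, now rooted at a vertex of $P$. For $r\in S$, let $\mathbf T_r$ be the tree of descendants of $r$, including $r$. It is a subtree of $H[S]$.

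\begin{lemma}\label{lem:lower}
Suppose that all degrees of $H$ are at least $\delta\geq2K$, and that the expected number of $r\in S$ with $|\mathbf T_r|>K$ is at most $\gamma n$. Then
\[
\log\frac{|\cF|}{|\cF^{(1)}|}\geq\varphi(y^S)-\Big(\gamma+\frac{4K}\delta\Big)\frac n\delta .
\]
\end{lemma}
\begin{proof}
In this proof $U$ ranges over the subtrees of $H[S]$ with at most $K$ vertices. Let $z(U)$ be the number of spanning trees of $H-V(U)$ that contain $P$, divided by $|\cF^{(1)}|$. For $r\in U$,
\begin{equation}\label{eq:exact}
\Pr(\mathbf T_r=U)=z(U)\cdot\big|\{v\notin U:\ rv\in E(H)\}\big|\leq d_r\,z(U).
\end{equation}
Consequently,
\[
\sum_U|U|\,z(U)\geq\sum_{r\in S}\frac{\Pr(|\mathbf T_r|\leq K)}{d_r}\geq\sum_{r\in S}\frac1{d_r}-\frac{\gamma n}\delta .
\]
Next, let $uv$ be an edge of $U$, with sides $U_1\ni u$ and $U_2\ni v$. Joining each of $u$ and $v$ to a neighbour outside $U$ shows that
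\[
\Pr(\mathbf T_u=U_1,\ \mathbf T_v=U_2)\geq(d_u-K)(d_v-K)\,z(U).
\]
For a fixed edge $uv$ these events are disjoint. We have $(1-K/\delta)^{-2}\leq1+6K/\delta$ and $\sum_{uv\in E(H)}1/(d_ud_v)\leq n/(2\delta)$. Hence
\[
\sum_U|E(U)|\,z(U)\leq\sum_{uv\in E(H[S])}\frac1{d_ud_v}+\frac{3Kn}{\delta^2}.
\]
Subtracting, we get
\begin{equation}\label{eq:zlower}
\sum_Uz(U)\geq\varphi(y^S)-\Big(\gamma+\frac{3K}\delta\Big)\frac n\delta .
\end{equation}

Take a tree of $\cF^{(1)}$ and a family of pairwise disjoint trees $\mathbf T_r$ in it, each with at most $K$ vertices. Deleting the edges from their roots to their parents gives a forest of $\cF$, whose components other than that of $P$ are the members of the family. If these are $U_1,\dots,U_j$, the forest arises at most $\prod_i\partial U_i$ times. Therefore
\[
\frac{|\cF|}{|\cF^{(1)}|}\geq\E\sum_{\text{families}}\ \prod_i\frac1{\partial U_i}.
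\]
Group the trees $\mathbf T_r$ with at most $K$ vertices according to the maximal one that contains them. Let $w_g$ be the sum of $1/\partial\mathbf T_r$ over the group $g$. By~\eqref{eq:iso}, $w_g\leq2K/\delta$. By~\eqref{eq:exact}, $\E\sum_gw_g=\sum_Uz(U)$. Keeping only the families with at most one tree in each group, and using Jensen's inequality, we obtain
\[
\log\frac{|\cF|}{|\cF^{(1)}|}\geq\E\sum_g\log(1+w_g)\geq\Big(1-\frac K\delta\Big)\sum_Uz(U).
\]
The lemma follows from~\eqref{eq:zlower} and $\varphi(y^S)\leq n/\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}

We use two known facts about uniform spanning trees.
\begin{itemize}
\item[(F1)] In a uniform spanning tree of a finite connected multigraph, the path from $v$ to $w$ is distributed as the loop-erasure of a simple random walk from $v$ stopped at $w$ (Pemantle~\cite{Pem}).
\item[(F2)] Along any sequence of finite connected regular simple graphs whose degrees tend to infinity, the uniform spanning tree, seen from a uniform vertex, converges locally in distribution to the Poisson$(1)$ Galton--Watson tree conditioned to survive (Nachmias and Peres~\cite{NP}). This limit almost surely has one end.
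\end{itemize}

\emph{General hosts.} We may assume $\epsilon<1$. Let $\theta=\epsilon/4$, and choose $S_0$ with $\varphi(y^{S_0})=\Phi(H)$. Select each vertex independently with probability $\theta$. Let $R$ consist of the selected vertices and of all vertices $v$ with fewer than $\theta d_v/2$ selected neighbours. By Chernoff's bound, $\E|R|\leq(\theta+e^{-\theta\delta/8})n$. For large $\delta$ we can thus fix an outcome with $|R|\leq2\theta n$. The set $R$ is non-empty by construction.

Let $S=S_0\setminus R$, let $P$ be any path with vertex set $V\setminus S$, and let $H'=H\cup P$. No new edge meets $S$. So $\varphi(y^S)$ has the same value in $H'$ as in $H$, and this value is at least $\Phi(H)-2\theta n/\delta$.

The spanning trees of $H'$ that contain $P$ correspond to the spanning trees of the multigraph obtained by contracting $P$. From each vertex of $S$, a random walk steps into $P$ with probability at least $\theta/2$. By (F1),
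\[
\E\sum_{r\in S}|\mathbf T_r|=\sum_{v\in S}\E\,\mathrm{dist}_{\mathbf T}(v,P)\leq\frac{2n}\theta .
\]
So Lemma~\ref{lem:lower} applies to $H'$ with $K=\lceil2/\theta^2\rceil$ and $\gamma=\theta$. When $4K/\delta\leq\theta$, it gives $\log(|\cF|/|\cF^{(1)}|)\geq\Phi(H)-\epsilon n/\delta$.

\emph{Regular hosts.} Let $H$ be $d$-regular and let $P$ be a single vertex $\rho$. Then $\cF$ is the class of all spanning forests, and
\[
\varphi(y^S)=\frac{n-1}d-\frac{nd/2-d}{d^2}=\frac n{2d}=\Phi(H).
\]
Call a vertex $r$ of a tree \emph{outer} if it lies in a side with at most $K$ vertices of some edge at $r$. This depends only on the ball of radius $K+1$ around $r$. In a locally finite one-ended tree, each vertex is outer for all large $K$. By (F2) there are $K$ and $d_0$, depending only on $\epsilon$, such that for $d\geq d_0$ the expected number of vertices of $\mathbf T$ that are not outer is at most $\epsilon n/4$.

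If $r$ is outer, the side in question is $\mathbf T_r$ unless it contains $\rho$. As in~\eqref{eq:anc}, the latter happens for at most $K$ vertices $r$ when $n>2K$. For large $d$, Lemma~\ref{lem:lower} therefore applies with $\gamma=\epsilon/2$, and gives the required bound. \qed

\begin{thebibliography}{99}

\bibitem{AMR} L. Addario-Berry, C. McDiarmid and B. Reed. Connectivity for bridge-addable monotone graph classes. \emph{Combin. Probab. Comput.} 21 (2012), 803--815.

\bibitem{BBG} P. Balister, B. Bollob\'as and S. Gerke. Connectivity of addable graph classes. \emph{J. Combin. Theory Ser. B} 98 (2008), 577--584.

\bibitem{CP} G. Chapuy and G. Perarnau. Connectivity in bridge-addable graph classes: the McDiarmid--Steger--Welsh conjecture. \emph{J. Combin. Theory Ser. B} 136 (2019), 44--71.

\bibitem{CP2} G. Chapuy and G. Perarnau. Local convergence and stability of tight bridge-addable classes. \emph{Canad. J. Math.} 72 (2020), 563--601.

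\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a. Information-theoretic thresholds from the cavity method. \emph{Adv. Math.} 333 (2018), 694--795.

\bibitem{KP} M. Kang and K. Panagiotou. On the connectivity of random graphs from addable classes. \emph{J. Combin. Theory Ser. B} 103 (2013), 306--312.

\bibitem{Mader} W. Mader. Minimale $n$-fach kantenzusammenh\"angende Graphen. \emph{Math. Ann.} 191 (1971), 21--28.

\bibitem{MSW1} C. McDiarmid, A. Steger and D. Welsh. Random planar graphs. \emph{J. Combin. Theory Ser. B} 93 (2005), 187--205.

\bibitem{MSW2} C. McDiarmid, A. Steger and D. Welsh. Random graphs from planar and other addable classes. In \emph{Topics in Discrete Mathematics}, Springer, 2006, 231--246.

\bibitem{MW1} C. McDiarmid and K. Weller. Relatively bridge-addable classes of graphs. In \emph{LATIN 2014: Theoretical Informatics}, Springer, 2014.

\bibitem{MW2} C. McDiarmid and K. Weller. Bridge-addability, edge-expansion and connectivity. \emph{Combin. Probab. Comput.} 26 (2017), 697--719.

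\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{NP} A. Nachmias and Y. Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields} 182 (2022), 1133--1161.

\bibitem{Pem} R. Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} 19 (1991), 1559--1574.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proceedings of SODA 2012}, 373--387.

\bibitem{Renyi} A. R\'enyi. Some remarks on the theory of trees. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 4 (1959), 73--85.

\end{thebibliography}

\end{document}
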